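\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\L}{\mathbb{L}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\uW}{\underline{W}}
\newcommand{\la}{\lambda}
\newcommand{\p}{\mathbb{P}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}

\title{A Littlewood--Richardson rule for hyperbolic cohomology and positivity in algebraic cobordism of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

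\begin{document}
\maketitle

\begin{abstract}
We prove a cancellation-free Littlewood--Richardson rule for the torus-equivariant cohomology of Grassmannians attached to the hyperbolic formal group law. The basis is given by Zelevinsky's small resolutions, and the rule counts reductions of honeycomb webs. We also show that the hyperbolic laws are the only specializations of algebraic cobordism in which this basis has nonnegative structure constants.
\end{abstract}

\section{Introduction}

All varieties in this article are defined over an algebraically closed field $\kk$ of characteristic zero. Let $X=\Gr(k,n)$ be a Grassmannian. Its algebraic cobordism ring $\Omega^*(X)$ is free over the Lazard ring $\L$, and one obtains a basis by resolving the singularities of each Schubert variety, see \cite{LM}, \cite{HK}. For the additive formal group law, the products of the basis elements are given by the Littlewood--Richardson rule. For the multiplicative law, they are given by Buch's rule \cite{Bu}. Both rules are free of cancellation, and both have equivariant versions \cite{KT}, \cite{PY}, \cite{WZJ}.

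Hornbostel and Perrin \cite{HP} asked for such a rule in other oriented cohomology theories, and ultimately in cobordism. They computed the product of a smooth Schubert variety with a Bott--Samelson class. They also began to adapt Buch's method to the next case, the \emph{hyperbolic formal group law}
\begin{equation}\label{eq:fgl}
F(x,y)=\frac{x+y+\beta xy}{1-\gamma xy}
\end{equation}
over $\Z[\beta,\gamma]$. (Their parameters are $\mu_1=-\beta$ and $\mu_2=-\gamma$, and they call the resulting theory elliptic cohomology.) We give a complete rule in this case. We then show that, for the basis we use, positivity holds for no other formal group law.

\medskip

The basis consists of the classes $\sigma_\la$ of Zelevinsky's small resolutions \cite{Ze}, where the partition $\la$ has weight $|\la|$ equal to the codimension. The Bott--Samelson basis cannot have a positive rule for \eqref{eq:fgl}, see Subsection \ref{subsec:BS}. We work equivariantly for the diagonal torus, denote by $x_{ij}$ the first Chern class of the character $t_j/t_i$, and write $\sigma_\la\sigma_\mu=\sum_\nu c_{\la\mu}^\nu\sigma_\nu$.

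The rule is stated in terms of Kuperberg's webs \cite{Ku}, which are planar trivalent graphs. Take the honeycomb dual to a triangle of side $n$, glue the Young diagram of $\nu$ to its base, and unzip a set $\Gamma$ of its inner vertical edges, which are indexed by the pairs $i<j$. This gives a web $H(\nu,\Gamma)$. A \emph{reduction} $\uW$ removes bigons and resolves squares, each square in one of two ways, until none is left. Let $b(\uW)$ be the number of bigons removed. The reduction has \emph{type} $(\la,\mu)$ if the distances from a base face to the boundary faces of the final web spell out $\la$ and $\mu$. Precise definitions are given in Subsections \ref{subsec:webs} and \ref{subsec:rule}.

\begin{theorem}[Theorem \ref{thm:rule}]\label{thm:A}
In the equivariant hyperbolic cohomology of $\Gr(k,n)$, we have
$$c_{\la\mu}^\nu=\sum_{\Gamma}\ \sum_{\uW}\ \beta^{b(\uW)}\gamma^{g(\uW)}\prod_{(i,j)\in\Gamma}x_{ij},$$
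where $\uW$ runs over the reductions of $H(\nu,\Gamma)$ of type $(\la,\mu)$. The exponent
$g(\uW)=\frac12\big(|\nu|-|\la|-|\mu|+|\Gamma|-b(\uW)\big)$ is always a nonnegative integer.
\end{theorem}

In particular the non-equivariant constants, which come from $\Gamma=\emptyset$, lie in $\mathbb{N}[\beta,\gamma]$. Setting $\gamma=0$ gives rules for equivariant $K$-theory and Chow groups. Our second result is a converse.

\begin{theorem}[Theorem \ref{thm:converse}]\label{thm:B}
Let $\varphi$ be a ring morphism from $\L$ to an ordered field. Then $\varphi$ is nonnegative on the structure constants of the bases $(\sigma_\la)$ of all the rings $\Omega^*(\Gr(k,n))$ if and only if its formal group law is \eqref{eq:fgl} for some $\beta,\gamma\geq0$.
\end{theorem}

Thus Theorem \ref{thm:A} covers every formal group law for which small resolutions multiply positively. This does not exclude formulas with signs in cobordism, which we do not study here.

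\medskip

Let us describe the closest earlier work. For arbitrary formal group laws, algorithms and algebraic formulas for products of Bott--Samelson classes or their variants are given in \cite{HK}, \cite{CPZ}, \cite{GZ}. They involve cancellation. For the hyperbolic law, Lenart, Zainoulline and Zhong \cite{LZ}, \cite{LZZ} defined Kazhdan--Lusztig Schubert classes. Together with Su \cite{LSZZ}, and using \cite{KL}, they identified these classes with the $\sigma_\la$. Recently Lenart, Zehr and Zhong \cite{LZeZ} computed their restrictions to fixed points by means of the Temperley--Lieb algebra. Proposition \ref{prop:loc} is a form of these results. We prove it directly in our conventions.

Knutson and Zinn-Justin \cite{KZJ}, developing \cite{ZJ}, deduced from the Yang--Baxter equation for $\mathfrak{sl}_3$ a puzzle rule for the motivic Segre classes of Schubert \emph{cells}. Gandhi \cite{Ga} gave a connective version. Proposition \ref{prop:grouplike} is the argument of \cite{KZJ} written in terms of webs. Passing from cells to small resolutions requires a Kazhdan--Lusztig matrix and its inverse, so positivity is not inherited from their rule. The main new step is Proposition \ref{prop:key}: imposing the boundary conditions of a puzzle sends each web in Kuperberg's basis either to zero or to a single pair of noncrossing matchings. Its proof uses the growth algorithm of Khovanov and Kuperberg \cite{KK}.

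\medskip

Section 2 describes the classes $\sigma_\la$, and Section 3 proves the rule. Section 4 proves the converse and depends on Section 3 only for the easy implication. The last section contains examples and a comparison with \cite{HP}.

\section{Classes of small resolutions}

\subsection{Notation}

Let $X=\Gr(k,n)$ with $0<k<n$. Let $T\subset B\subset\GL_n$ be the groups of diagonal and of upper-triangular matrices. We view $\kk^m$ as the span of the first $m$ basis vectors of $\kk^n$.

Let $\P(k,n)$ be the set of words with $k$ letters $\uu$ and $n-k$ letters $\dd$. The symmetric group $\Sigma_n$, with simple transpositions $s_i$, permutes the positions. For $\la\in\P(k,n)$, the basis vectors at the positions of the letters $\uu$ span a $T$-fixed point $V_\la\in X$. The closure of $B\cdot V_\la$ is the Schubert variety $X_\la$. Counting the letters $\dd$ to the right of each $\uu$ gives a partition, also denoted by $\la$, whose weight $|\la|$ is the codimension of $X_\la$. (In \cite{HP} the indexing is by dimension.) The word $o=\dd^{n-k}\uu^k$ gives $X$, and $\uu^k\dd^{n-k}$ gives a point.

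Set $\hat\la=\uu^{n-k}\,\la\,\dd^k$. We call the two added blocks the \emph{pads}, and keep the numbers $1,\dots,n$ for the positions of $\la$. Reading $\uu$ and $\dd$ as opening and closing parentheses, we view $\hat\la$ as a noncrossing perfect matching of $2n$ points. The matchings obtained are exactly those in which no arc has both ends in the same pad.

\subsection{Small resolutions and cobordism}\label{subsec:small}

Call an interval $I\subset[1,n]$ \emph{admissible} for $\la$ if it is the middle part $\dd^a\uu^b$ of a factor $\uu^a\dd^a\uu^b\dd^b$ of $\hat\la$, with $a,b\geq1$. Such an interval exists unless $X_\la$ is a point. Indeed, write $\hat\la=\uu^{b_0}\dd^{a_1}\uu^{b_1}\cdots\dd^{a_m}\uu^{b_m}\dd^{a_{m+1}}$ with positive exponents. Then $b_0\geq a_1$ and $b_m\leq a_{m+1}$, and we may take $\dd^{a_i}\uu^{b_i}$ for the least $i\geq1$ with $b_i\leq a_{i+1}$.

Let $P_\la$ be the parabolic subgroup generated by $B$ and the $s_i$ with $\la_i\la_{i+1}\neq\uu\dd$. Define a $P_\la$-equivariant map $Y_\la\to X$ inductively. If $X_\la$ is a point, set $Y_\la=X_\la$. Otherwise choose an admissible interval $I$, let $\la'$ be obtained by replacing $\dd^a\uu^b$ by $\uu^b\dd^a$ on $I$, and set
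$$Y_\la=P_\la\times^{Q}Y_{\la'},\qquad Q=P_\la\cap P_{\la'}.$$
The interval $I$ is a block of $P_\la$, and $Q$ is obtained by cutting it into blocks $I'$ and $I''$ of sizes $b$ and $a$. The maps $Y_\la\to X_\la$ are the small resolutions of Zelevinsky \cite{Ze}, in the form used in \cite{SV}, \cite{Pe}. We only need that they are resolutions. Set $\sigma_\la=[Y_\la\to X]$.

Write $\oplus$ and $\ominus$ for the sum and difference in a formal group law. We have $\Omega_T^*(\mathrm{pt})=\L[[y_1,\dots,y_n]]$, the graded ring of power series, and we set
$$x_{ij}=y_j\ominus y_i,\qquad x_i=x_{i,i+1}.$$
We use the following standard facts, see \cite{KiKr}, \cite{CZZ}. The $\sigma_\la$ form a basis of $\Omega^*_T(X)$ over $\Omega_T^*(\mathrm{pt})$, and setting all $y_i=0$ gives $\Omega^*(X)$. The restriction $\sigma_\la(\rho)$ of $\sigma_\la$ to $V_\rho$ is the sum of the quotients of Euler classes $e(T_{V_\rho}X)/e(T_pY_\la)$ over the fixed points $p\in Y_\la$ above $V_\rho$. In particular the matrix $(\sigma_\la(\rho))$ is triangular, with diagonal entries
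$$\delta_\la=\prod_{i<j,\ \la_i=\uu,\ \la_j=\dd}x_{ij}.$$
Let $\Sigma_n$ permute the $y_i$, and let it act on functions on $\P(k,n)$ by $(wf)(\rho)=w(f(w^{-1}\rho))$. Then $\sigma_{\la'}$ is invariant under $\Sigma_{I'}\times\Sigma_{I''}$. Grouping the fixed points of $Y_\la$ by their images in $P_\la/Q$ gives
\begin{equation}\label{eq:rec}
\sigma_\la=\sum_{w\in\Sigma_I/(\Sigma_{I'}\times\Sigma_{I''})}w\Big(\sigma_{\la'}\prod_{i\in I',\,j\in I''}x_{ij}^{-1}\Big).
\end{equation}

\emph{Equivariant hyperbolic cohomology} is obtained from $\Omega_T^*(X)$ by extending scalars to $\Z[\beta,\gamma][[y_1,\dots,y_n]]$ along the morphism classifying \eqref{eq:fgl}. Here $\deg\beta=-1$, $\deg\gamma=-2$ and $\deg y_i=1$.

A homogeneous series of given degree is determined by its value at $\gamma=1$. In Subsections \ref{subsec:match}, \ref{subsec:loc}, \ref{subsec:tensors} and \ref{subsec:honey} we therefore set
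$$\gamma=1,\qquad\beta=v+v^{-1},$$
and work over the fraction field $\K$ of $\Z[v^{\pm1}][[y_1,\dots,y_n]]$. The formal inverse of $a$ is $\bar a=-a/(1+\beta a)$, so that $1/a+1/\bar a=-\beta$.

\subsection{Matchings}\label{subsec:match}

We recall the Temperley--Lieb calculus, see e.g. \cite{FK}. Let $U$ be the $\K$-vector space with basis $e_\uu,e_\dd$, and set $\omega=e_\uu\otimes e_\dd+v^{-1}e_\dd\otimes e_\uu$. Define an operator $E$ on $U\otimes U$ by
\begin{equation}\label{eq:E}
E(e_\dd\otimes e_\uu)=\omega,\quad E(e_\uu\otimes e_\dd)=v\omega,\quad E(e_\uu\otimes e_\uu)=E(e_\dd\otimes e_\dd)=0.
\end{equation}
Write $E_i$ for $E$ acting on the factors $i,i+1$ of a tensor power. For $z\in U$ we have $E\omega=\beta\omega$, $E_1(z\otimes\omega)=\omega\otimes z$ and $E_2(\omega\otimes z)=z\otimes\omega$. Hence
\begin{equation}\label{eq:hecke}
E_i^2=\beta E_i,\qquad E_iE_{i+1}E_i-E_i=E_{i+1}E_iE_{i+1}-E_{i+1},
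\end{equation}
where in the present case both sides of the second relation vanish.

Let $N\subset U^{\otimes n}$ be the span of the pure tensors $e_\la$ for $\la\in\P(k,n)$. To a noncrossing matching of $2n$ points, attach the tensor having a copy of $\omega$ on each arc, and take the coefficient of $e_\uu^{\otimes(n-k)}$ on the left pad and $e_\dd^{\otimes k}$ on the right pad. The result is zero if an arc lies within one pad. For the matching $\hat\la$, call it $\omega_\la\in N$. Thus $\omega_\la$ has a copy of $\omega$ on each arc contained in $[1,n]$, and the factor $e_{\la_j}$ at each other position $j$. We have
$$\omega_\la=e_\la+(\text{a combination of the $e_\mu$ with }|\mu|<|\la|),$$
so the $\omega_\la$ form a basis of $N$.

By the formulas above, $E_i\omega_\la=\beta\omega_\la$ if $\{i,i+1\}$ is an arc of $\hat\la$. Otherwise $E_i$ replaces the two arcs $\{p,i\}$, $\{i+1,q\}$ by $\{p,q\}$, $\{i,i+1\}$. In particular
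\begin{equation}\label{eq:box}
\omega_o=e_o,\qquad E_i\omega_\la=\omega_{s_i\la}\ \text{ if }\la_i\la_{i+1}=\dd\uu.
\end{equation}

\begin{lemma}\label{lem:window}
Let $I$ be admissible for $\la$, with $\la'$ as above, and let $\mu\in\P(k,n)$. Assume that no arc of $\hat\mu$ has both ends in $I$, and that every arc of $\hat\mu$ with no end in $I$ is an arc of $\hat\la'$. Then $\mu=\la$.
\end{lemma}

\begin{proof}
Call \emph{window} the interval around $I$ on which $\hat\la$ reads $\uu^a\dd^a\uu^b\dd^b$. There $\hat\la'$ reads $\uu^{a+b}\dd^{a+b}$. In $\hat\mu$, a point of the window outside $I$ is therefore joined either to $I$ or to its mirror image in the window. As $\hat\mu$ has no arc inside $I$, it reads $\uu^a\dd^{a'}\uu^{b'}\dd^b$ on the window, with $a'+b'=a+b$. If $a'<a$, the first point of the window is matched outside the window, which is impossible. If $a'>a$, the same holds for the last point. So $\hat\mu$ and $\hat\la$ agree on the window, which is matched to itself. The other arcs of $\hat\mu$ are arcs of $\hat\la'$, hence of $\hat\la$.
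\end{proof}

\begin{lemma}\label{lem:YB}
Let $E_1,E_2$ be any $\K$-linear operators satisfying \eqref{eq:hecke}. Set $R_i(a)=1+aE_i$ and $K_i(a)=a+E_i$. Let $a,c$ be series without constant term, and let $b=a\oplus c$. Then

1. $R_i(a)R_i(\bar a)=1$;

2. $R_1(a)R_2(b)R_1(c)=R_2(c)R_1(b)R_2(a)$;

3. $R_1(a)K_2(c)K_1(b)=K_2(b)K_1(c)R_2(a)$, and likewise with the indices $1$ and $2$ exchanged.
\end{lemma}

\begin{proof}
Part 1 follows from $a+\bar a+\beta a\bar a=0$. In parts 2 and 3, expanding and using \eqref{eq:hecke} shows that the two sides differ by $(a+c+\beta ac+abc-b)(E_1-E_2)$. This vanishes by \eqref{eq:fgl}.
\end{proof}

\subsection{Restriction to fixed points}\label{subsec:loc}

Let $s_i$ act on $N$ through the coefficients in the basis $(e_\la)$. By parts 1 and 2 of Lemma \ref{lem:YB}, the maps $R_i(x_i)\circ s_i$ satisfy the Coxeter relations of $\Sigma_n$. For $i\neq n-k$ they fix $e_o$. Hence there are unique vectors $\Psi_\rho\in N$, for $\rho\in\P(k,n)$, such that
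\begin{equation}\label{eq:Psi}
\Psi_o=e_o,\qquad\Psi_{s_i\rho}=R_i(x_i)\,s_i(\Psi_\rho).
\end{equation}

\begin{proposition}\label{prop:loc}
We have $\Psi_\rho=\sum_\la\sigma_\la(\rho)\,\omega_\la$. In particular, the hyperbolic class $\sigma_\la$ does not depend on the choice of admissible intervals.
\end{proposition}

We first recall some identities in the twisted group algebra $\K\rtimes\Sigma_n$. The push-pull operators $C_i=(1+s_i)x_i^{-1}$ satisfy $C_i^2=-\beta C_i$ and the twisted braid relation
$$C_iC_{i+1}C_i-C_i=C_{i+1}C_iC_{i+1}-C_{i+1},$$
see \cite{HMSZ} or the end of \cite[Section 3]{HP}. It follows that the elements $\theta_i=C_i+v$ satisfy the usual braid relations, so that $\theta_w$ is defined for $w\in\Sigma_n$. Set $D_i=C_i+\beta$.

For a subgroup $\Sigma$ generated by simple transpositions, let $e_\Sigma$ be the product of the $x_{ij}$ over the transpositions $(i\,j)\in\Sigma$ with $i<j$. Set $C_\Sigma=\sum_{w\in\Sigma}w\,e_\Sigma^{-1}$. The next lemma is essentially \cite[Theorem 5.4]{LZZ}.

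\begin{lemma}\label{lem:sym}
The element $C_\Sigma$ is a noncommutative polynomial over $\Z[v^{\pm1}]$ in the $D_i$ with $s_i\in\Sigma$. For these $i$ we have $D_iC_\Sigma=0$. Moreover $C_\Sigma(1)$ is a nonzero element of $\Z[v^{\pm1}]$.
\end{lemma}

\begin{proof}
Let $w_0$ be the longest element of $\Sigma$, and set $z=\sum_{w\in\Sigma}(-v)^{\ell(w_0)-\ell(w)}\theta_w$. Pairing $w$ with $s_iw$ shows that $z$ has the left factor $\theta_i-v=C_i$. Hence $D_iz=0$ and $s_iz=z$ for all $s_i\in\Sigma$. So $z=\sum_{w\in\Sigma}w\,f$ for some $f\in\K$. Only $\theta_{w_0}$ contributes to the term in $w_0$, and its contribution is $w_0\,e_\Sigma^{-1}$. Thus $z=C_\Sigma$. Finally $\theta_i(1)=-v^{-1}$, so $z(1)=\sum_w(-v)^{\ell(w_0)-2\ell(w)}\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loc}]
Write $\Psi_\rho=\sum_\la\psi_\la(\rho)\omega_\la$. Since $E_ie_\mu$ is a combination of $e_\mu$ and $e_{s_i\mu}$, induction on $|\rho|$ shows that $\Psi_\rho-\delta_\rho e_\rho$ is a combination of the $e_\mu$ with $|\mu|<|\rho|$. So $\psi_\la(\la)=\delta_\la$, and $\psi_\la(\rho)=0$ if $\rho\neq\la$ and $|\rho|\leq|\la|$. In particular the functions $\psi_\la$ are linearly independent, and $\psi_\la=\sigma_\la$ if $X_\la$ is a point.

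By \eqref{eq:Psi} we have $s_i(\Psi_{s_i\rho})=(1+\bar x_iE_i)\Psi_\rho$. Using $1/x_i+1/\bar x_i=-\beta$, we get
\begin{equation}\label{eq:transpose}
\sum_\mu(D_i\psi_\mu)\,\omega_\mu=\sum_\mu\psi_\mu\,E_i\omega_\mu.
\end{equation}
Identify $(\psi_\mu)$ with the basis dual to $(\omega_\mu)$. Then \eqref{eq:transpose} says that $D_i$ acts on the $\Z[v^{\pm1}]$-span of the $\psi_\mu$ as the transpose of $E_i$.

Now take $\la$, $I$ and $\la'$ as in Subsection \ref{subsec:small}, and assume by induction that $\sigma_{\la'}=\psi_{\la'}$. By Lemma \ref{lem:sym}, we have $C_{\Sigma_I}\psi_{\la'}=\sum_\mu m_\mu\psi_\mu$ with $m_\mu\in\Z[v^{\pm1}]$. Suppose that $m_\mu\neq0$. The linear form $C_{\Sigma_I}\psi_{\la'}$ vanishes on the image of $E_i$ for $i,i+1\in I$. So $\hat\mu$ has no arc $\{i,i+1\}\subset I$, and hence no arc inside $I$. Moreover some product of these $E_i$ sends $\omega_\mu$ to a nonzero multiple of $\omega_{\la'}$, and such a product preserves the arcs with no end in $I$. Lemma \ref{lem:window} gives $\mu=\la$.

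On the other hand, \eqref{eq:rec} gives $C_{\Sigma_I}\sigma_{\la'}=C_{\Sigma_{I'}\times\Sigma_{I''}}(1)\,\sigma_\la$. So $\sigma_\la$ is a scalar multiple of $\psi_\la$. Both take the value $\delta_\la$ at $\la$, hence they are equal.
\end{proof}

\section{The Littlewood--Richardson rule}

\subsection{Webs and their reductions}\label{subsec:webs}

A \emph{web} is an oriented graph embedded in the lower half-plane, up to isotopy, possibly with circles as components. It has univalent vertices, called \emph{ends}, on the boundary line. Every other vertex is trivalent and is a source or a sink. The \emph{faces} are the components of its complement. A face is \emph{interior} if it does not touch the boundary line. An interior face with two or four sides is a \emph{bigon} or a \emph{square}.

A web is \emph{anchored} if each of its components has an end. It is \emph{reduced} if it is anchored and has no bigon and no square. The reduced webs are the non-elliptic webs of \cite{Ku}.

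To \emph{remove a bigon}, delete its vertices and sides and join the two edges that were attached to it. To \emph{resolve a square}, delete its vertices and sides and join the four attached edges in adjacent pairs. A square has two resolutions, which we count as distinct even if they are isotopic.

\begin{definition}
A \emph{move} on an anchored web is either the removal of a bigon, which has one output, or the resolution of a square both of whose resolutions are anchored, which has two outputs.
\end{definition}

We insist on anchored webs because a circle has the value $\beta^2-\gamma$, which is not in $\mathbb{N}[\beta,\gamma]$.

\begin{lemma}\label{lem:move}
Every anchored web which is not reduced admits a move, and the outputs of a move are anchored.
\end{lemma}

\begin{proof}
Let $G$ be the connected graph obtained from the web by identifying all ends to one vertex $\infty$. For a set of trivalent vertices, the number of outgoing edges minus the number of incoming edges is divisible by $3$. So $G$ has no bridge, and interior faces are bounded by cycles of even length. Removing a bigon keeps $G$ connected, which gives the second claim.

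Suppose that there is a square but no move. Then there is no bigon, and every square $f$ has a resolution with a component that has no end. As $G$ is connected, this component contains exactly one of the two new arcs. It is not a circle, for then a side of $f$ would lie on a bigon. Its vertices therefore form a nonempty set $Z_f$, which is joined to the rest of $G$ by exactly two edges, both ending on $f$.

Choose $f$ such that $Z=Z_f$ has the least possible cardinality $m$. Since $G$ has no bridge, both $Z$ and its complement span connected subgraphs. The complement contains $\infty$, so the bounded faces of the subgraph on $Z$ are faces of the web. This subgraph has $3m/2-1$ edges, hence $m/2$ bounded faces. These have at most $3m-2$ sides in total, so one of them is a square $f'$. The complement of $Z$ is connected, contains $\infty$ and avoids $f'$. It therefore avoids $Z_{f'}$. Thus $Z_{f'}\subsetneq Z$, a contradiction.
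\end{proof}

Choose arbitrarily one move for each anchored web which is not reduced. A \emph{reduction} of $W$ is a sequence $\uW=(W=W_0,W_1,\dots,W_m)$ such that each $W_{t+1}$ is an output of the move chosen for $W_t$, and $W_m$ is reduced. Moves decrease the number of vertices, so there are finitely many reductions. Let $b(\uW)$ be the number of bigons removed in $\uW$.

The \emph{depth} of a face is the least number of edges crossed by a path from it to the unbounded face. For a web with $3n$ ends, let $F_0,\dots,F_{3n}$ be the faces met along the boundary line from left to right. Its \emph{depth word} is the sequence of the differences $\mathrm{depth}(F_j)-\mathrm{depth}(F_{j-1})$, compare \cite{KK}, \cite{Ty}.

\subsection{Statement of the rule}\label{subsec:rule}

We also use webs in a horizontal strip, read from bottom to top. A strand has sign $+$ if it is oriented upwards and $-$ otherwise. The \emph{split} $\Y$ is a vertex with one strand below and two strands of the opposite sign above. The \emph{merge} $\M$ has two strands below and one above. Let $E=\Y\M$ be a merge followed by a split, and let $E_i$ be this web placed on the strands $i,i+1$.

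\begin{definition}\label{def:H}
Let $\nu\in\P(k,n)$ and $\Gamma\subset\{(i,j)\mid1\leq i<j\leq n\}$. The web $H(\nu,\Gamma)$ is built from bottom to top as follows.

1. Write $\nu=s_{i_m}\cdots s_{i_1}o$ with $m=|\nu|$. On $n$ strands of sign $-$, place $E_\nu=E_{i_m}\cdots E_{i_1}$. This has one factor for each box of the Young diagram, and depends only on $\nu$.

2. Split each strand. This gives $2n$ strands of sign $+$, which we label $l_1,r_1,\dots,l_n,r_n$.

3. Draw the wiring diagram which sorts them into $l_1,\dots,l_n,r_1,\dots,r_n$. It has one crossing $(i,j)$, of $r_i$ with $l_j$, for each $i<j$. Replace this crossing by two vertical strands if $(i,j)\in\Gamma$, and by $E$ otherwise.

4. Bend the first $n-k$ bottom ends up around the left side, and the last $k$ up around the right side.
\end{definition}

This web has $3n$ ends, all of sign $+$. It is anchored, since one can go upwards from each vertex. Figure \ref{fig} shows an example.

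For $\la,\mu\in\P(k,n)$, let $\la^L$ be obtained from $\la$ by $\uu\mapsto1$, $\dd\mapsto0$, and let $\mu^R$ be obtained from $\mu$ by $\uu\mapsto0$, $\dd\mapsto-1$. Form the word
$$J(\la,\mu)=1^{n-k}\ \la^L\ \mu^R\ (-1)^k$$
of length $3n$. A reduction has \emph{type} $(\la,\mu)$ if its last web has depth word $J(\la,\mu)$.

\begin{theorem}\label{thm:rule}
In the equivariant hyperbolic cohomology of $\Gr(k,n)$, the coefficient of $\sigma_\nu$ in $\sigma_\la\sigma_\mu$ is
$$c_{\la\mu}^\nu=\sum_{\Gamma}\ \sum_{\uW}\ \beta^{b(\uW)}\gamma^{g(\uW)}\prod_{(i,j)\in\Gamma}x_{ij},$$
where $\uW$ runs over the reductions of $H(\nu,\Gamma)$ of type $(\la,\mu)$. For each of them, $g(\uW)=\frac12\big(|\nu|-|\la|-|\mu|+|\Gamma|-b(\uW)\big)$ is a nonnegative integer.
\end{theorem}

Before proving the theorem, we record two consequences.

\begin{corollary}
1. Each $c_{\la\mu}^\nu$ is a polynomial with nonnegative integer coefficients in $\beta$, $\gamma$ and the $x_{ij}$ with $i<j$, of degree at most one in each $x_{ij}$.

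2. If $|\nu|\leq|\la|+|\mu|+2$, the terms with $\Gamma=\emptyset$ give the structure constant in $\Omega^*(X)$ itself. Here $\beta$ and $\gamma$ are read as the coefficients of $xy$ and $xy^2$ in the universal formal group law.
\end{corollary}

\begin{proof}
Part 1 is immediate. The two coefficients in part 2 are polynomial generators of $\L$ in degrees $-1$ and $-2$. So $\L\to\Z[\beta,\gamma]$ is bijective in degrees at least $-2$.
\end{proof}

\subsection{Webs as tensors}\label{subsec:tensors}

We recall what we need from \cite{Ku} and \cite[Sections 3 and 4]{KK}. Let $V^\pm$ be the $\K$-vector space with basis $e^\pm_1,e^\pm_0,e^\pm_{-1}$. The indices are called \emph{states}. Webs define linear maps between tensor products of these spaces, invariant under isotopy. For states $i>j$ one has
\begin{equation}\label{eq:YM}
\begin{gathered}
\Y(e^\mp_{i+j})=e^\pm_i\otimes e^\pm_j+v^{-1}e^\pm_j\otimes e^\pm_i,\\
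\M(e_j^\pm\otimes e_i^\pm)=e^\mp_{i+j},\qquad\M(e_i^\pm\otimes e_j^\pm)=v\,e^\mp_{i+j},
\end{gathered}
\end{equation}
and $\M$ vanishes on two equal states. A cup is the vector $\sum_jv^{j-1}e_j^\pm\otimes e_{-j}^\mp$. We write $[W]$ for the tensor of a web $W$.

A web with a bigon equals $\beta$ times the web with the bigon removed. A web with a square equals the sum of its two resolutions. So for an anchored web $W$ we have
\begin{equation}\label{eq:reduce}
[W]=\sum_{\uW=(W,\dots,W_m)}\beta^{b(\uW)}[W_m].
\end{equation}
The same two relations imply \eqref{eq:hecke} for the webs $E_i$. Note also that for any states $i>j$, the web $E$ acts by \eqref{eq:E} if we put $e_\uu=e_i^\pm$ and $e_\dd=e_j^\pm$.

Consider a word $J$ in the signed states $j^\pm$, with pure tensor $e_J$. It is \emph{dominant} if the associated path of $\mathfrak{sl}_3$-weights is closed and stays in the dominant chamber. For $3n$ signs $+$, this means that each state occurs $n$ times, and that each prefix has at least as many $1$ as $0$ and at least as many $0$ as $-1$. The \emph{growth algorithm} builds a web from the top down, by applying the following rules to adjacent letters of $J$.
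\begin{itemize}
\item Equal signs, states $(i,j)$ with $i>j$: attach a split, and replace the two letters by $i+j$ with the opposite sign.
\item Opposite signs, states $(1,-1)$: attach a cup and delete the two letters.
\item Opposite signs, states $(1,0)$, $(0,0)$ or $(0,-1)$: attach a \emph{rung}, that is the web $(\M\otimes1)(1\otimes\Y)=(1\otimes\M)(\Y\otimes1)$. Exchange the two signs, and replace the states by $(0,1)$, $(-1,1)$ or $(-1,0)$ respectively.
\end{itemize}

\begin{theorem}[{\cite[Lemmas 1--3, Proposition 1, Theorem 2]{KK}}]\label{thm:KK}
Starting from a dominant word $J$, the growth algorithm passes through dominant words and ends with the empty word. The resulting web $W_J$ does not depend on the order of the steps. The map $J\mapsto W_J$ is a bijection from dominant words to reduced webs with the same signs. Moreover $[W_J]-e_J$ is a combination of pure tensors whose state words are lexicographically smaller than $J$.
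\end{theorem}

Define $\pi:(V^+)^{\otimes3n}\to N\otimes N$ by sending $e_{J(\la,\mu)}$ to $e_\la\otimes e_\mu$ for $\la,\mu\in\P(k,n)$, and all other pure tensors to zero.

\begin{proposition}\label{prop:key}
Let $W$ be a reduced web with $3n$ ends of sign $+$. If its depth word is $J(\la,\mu)$ with $\la,\mu\in\P(k,n)$, then $\pi[W]=\omega_\la\otimes\omega_\mu$. Otherwise $\pi[W]=0$.
\end{proposition}

\begin{proof}
Write $W=W_J$.

\emph{Step 1: the depth word is $J$.} A nonzero term in the expansion of $[W]$ labels the strands by states. The labels are additive at each vertex and opposite on the two sides of a cup. Such a labelling defines a \emph{height} on the faces, which is zero on the unbounded face and increases by $j$ when we cross a strand of state $j$ from left to right. Heights of adjacent faces differ by at most one, so the height is at most the depth.

The growth algorithm provides one such labelling, with top word $J$. We claim that for this labelling every face other than $F_0$ has a neighbour of height one less, so that height equals depth. Build the web from the bottom up. Each step preserves the existing adjacencies and creates one face, between its two top strands. The required neighbour lies on the left if the first state is $1$, and on the right if the second state is $-1$. In the remaining case $(0,0)$, it lies below the rung. This proves the claim.

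\emph{Step 2: vanishing.} Suppose that $\pi[W]\neq0$. Then some labelling gives the faces $F_{n-k}$, $F_{2n-k}$, $F_{3n-k}$ the heights $n-k$, $n$, $k$. By Step 1, the corresponding partial sums of $J$ are at least these numbers. Each state occurs $n$ times in $J$. So $J$ begins with $1^{n-k}$ and ends with $(-1)^k$, and its first $2n-k$ letters include every $1$ and no $-1$. Hence $J=J(\la,\mu)$ for some $\la,\mu\in\P(k,n)$.

\emph{Step 3: the case $J=J(\la,\mu)$.} Begin the growth algorithm by applying, inside $\la^L$ and for as long as possible, the rules
$$1^+\,0^+\to1^-,\qquad1^-\,0^+\to0^+\,1^-.$$
This builds a web $G$ and turns $\la^L$ into a word $A$, which consists of letters $0^+$ followed by letters $1^\pm$. Inside $\mu^R$, apply in the same way the rules
$$0^+\,(-1)^+\to(-1)^-,\qquad0^+\,(-1)^-\to(-1)^-\,0^+.$$
This builds a web $G'$ and a word $A'$, which consists of letters $(-1)^\pm$ followed by letters $0^+$. By Theorem \ref{thm:KK},
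$$[W]=(1\otimes G\otimes G'\otimes1)[W_{J'}],\qquad J'=1^{n-k}\,A\,A'\,(-1)^k.$$

Consider a pure tensor in $[W_{J'}]$ which contributes to $\pi[W]$. Its word has the form $1^{n-k}A_1A_1'(-1)^k$. Read a contributing labelling of $G$ from the top down. By \eqref{eq:YM}, a split with top letters in $\{0^+,1^+\}$ has bottom letter $1^-$. A rung with top letters $1^-j^+$, where $j\in\{0,1\}$, has bottom letters $j^+1^-$. So the states of $A_1$ lie in $\{0,1\}$. Their sum is $k$, so they form a rearrangement of the states of $A$. Likewise the states of $A_1'$ form a rearrangement of those of $A'$. But $A$ and $A'$ are weakly increasing. Our word is therefore lexicographically at least $J'$. By Theorem \ref{thm:KK} it equals $J'$, and its coefficient is $1$.

It remains to compute $Ge_A$ and $G'e_{A'}$. By \eqref{eq:YM}, a rung acts as follows:
$$e_j^+\otimes e_1^-\mapsto e_1^-\otimes e_j^+\quad(j=0,1),\qquad e_{-1}^-\otimes e_j^+\mapsto e_j^+\otimes e_{-1}^-\quad(j=0,-1).$$
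So the rungs of $G$ only transpose tensor factors, and each split creates a copy of $\omega$, with $e_\uu=e_1^+$ and $e_\dd=e_0^+$. In the growth algorithm, the splits successively deleted adjacent pairs $\uu\dd$ from the subword of letters of sign $+$, until none was left. These pairs are the arcs of $\hat\la$ contained in $[1,n]$. Hence $Ge_A=\omega_\la$. In the same way $G'e_{A'}=\omega_\mu$, with $e_\uu=e_0^+$ and $e_\dd=e_{-1}^+$.
\end{proof}

\subsection{The honeycomb operator}\label{subsec:honey}

Let $\Phi:(V^-)^{\otimes n}\to(V^+)^{\otimes2n}$ be given by steps 2 and 3 of Definition \ref{def:H}, with the operator $K(x_{ij})=x_{ij}+E$ at the crossing $(i,j)$. Embed $N$ in $(V^-)^{\otimes n}$ by $e_\uu\mapsto e_1^-$, $e_\dd\mapsto e_{-1}^-$. Project $(V^+)^{\otimes2n}$ to $N\otimes N$ by sending $e_{\la^L\mu^R}$ to $e_\la\otimes e_\mu$ and the other pure tensors to zero. Composing $\Phi$ with these two maps gives
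$$\bar\Phi:N\to N\otimes N.$$
For $1\leq i<n$, the embedding commutes with $E_i$. The projection turns $E_i$ and $E_{n+i}$ into $E_i\otimes1$ and $1\otimes E_i$.

\begin{lemma}\label{lem:slide}
Let $\Phi^{s_i}$ be obtained by applying $s_i$ to the coefficients of $\Phi$. Then
$$R_i(x_i)R_{n+i}(x_i)\,\Phi^{s_i}=\Phi\,R_i(x_i).$$
\end{lemma}

\begin{proof}
Set $a=x_i$, and assume first that $n=2$. Number the six ends clockwise, starting at the bottom left. Let $P$, $P'$, $P''$ be the webs made of two tripods, with ends $123|456$, $234|561$ and $345|612$ respectively. Then $P=\Y\otimes\Y$. With $Z=E_2P$, we have $\Phi=Z+aP$ and $\Phi^{s_1}=Z+\bar aP$. The bigon and square relations give
$$E_1P=E_3P=\beta P,\quad E_1Z=P+P',\quad E_3Z=P+P'',\quad ZE=P'+P''.$$
Moreover the webs $E_3P'$ and $PE$ are isotopic. Using $\bar a(1+\beta a)=-a$, we get
\begin{align*}
(1+aE_1)(1+aE_3)(Z+\bar aP)&=Z+a(2P+P'+P'')+a^2(\beta P+PE)-a(1+\beta a)P\\
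&=(Z+aP)(1+aE).
\end{align*}

For general $n$, draw the crossing $(i,i+1)$ below all the others. Above it, the wires $l_i,l_{i+1}$ run side by side across the $r_h$ with $h<i$, and the wires $r_i,r_{i+1}$ run side by side across the $l_j$ with $j>i+1$. In $\Phi^{s_i}$, the two crossings with $r_h$ contribute $K_2(c)K_1(a\oplus c)$ on three adjacent strands, where $c=x_{hi}$. By part 3 of Lemma \ref{lem:YB}, we can slide $R(a)$ down through them. This changes them into $K_2(a\oplus c)K_1(c)$, which is their contribution to $\Phi$. The mirror identity, with $c=x_{i+1,j}$, slides the other factor $R(a)$ through the two crossings with $l_j$. Both factors end up just above the crossing $(i,i+1)$, and the case $n=2$ concludes.
\end{proof}

\begin{lemma}\label{lem:base}
We have $\bar\Phi(e_o)=e_o\otimes e_o$.
\end{lemma}

\begin{proof}
After the splits, each of the first $n-k$ pairs of strands carries the states $0,-1$, and each of the last $k$ pairs carries $1,0$, in some order. At a crossing, the two states either stay in place or are exchanged. We may thus follow them as particles.

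The wire $l_j$ moves to the left at each of its crossings. So the particle of state $1$ from the $j$-th pair is never to the left of $l_j$, and once it is strictly to the right, it stays there. It ends at a position at least $j$, with equality only if it follows $l_j$ throughout. In a term which survives the projection, the particles with $n-k<j\leq n$ end at distinct positions at most $n$. Hence each follows its wire $l_j$. Symmetrically, the particles of state $-1$ follow the wires $r_i$ with $i\leq n-k$.

So only one term survives, and it projects to a multiple of $e_o\otimes e_o$. In this term each split puts the larger state on the left, and each crossing exchanges two states so as to put the larger one on the left. By \eqref{eq:YM}, all these coefficients are $1$.
\end{proof}

\begin{proposition}\label{prop:grouplike}
For all $\rho\in\P(k,n)$, we have $\bar\Phi(\Psi_\rho)=\Psi_\rho\otimes\Psi_\rho$.
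\end{proposition}

\begin{proof}
For $\rho=o$ this is Lemma \ref{lem:base}. Given the identity for $\rho$, apply $s_i$ to the coefficients and then apply $R_i(x_i)\otimes R_i(x_i)$. By Lemma \ref{lem:slide} and \eqref{eq:Psi}, the result is the identity for $s_i\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rule}}

First let $\gamma=1$. Propositions \ref{prop:loc} and \ref{prop:grouplike} give
$$\sum_\nu\sigma_\nu(\rho)\,\bar\Phi(\omega_\nu)=\sum_{\la,\mu}\sigma_\la(\rho)\sigma_\mu(\rho)\,\omega_\la\otimes\omega_\mu$$
for all $\rho$. The matrix $(\sigma_\nu(\rho))$ is invertible over $\K$, so
$$\bar\Phi(\omega_\nu)=\sum_{\la,\mu}c_{\la\mu}^\nu\,\omega_\la\otimes\omega_\mu.$$
By \eqref{eq:box} we have $\omega_\nu=E_\nu e_o$. Consider the cups created in step 4 of Definition \ref{def:H}. The map $\pi$ selects the term $e_1^+\otimes e^-_{-1}$ in each left cup and the term $e_1^-\otimes e_{-1}^+$ in each right cup, both with coefficient $1$. The inner strands of the cups then carry the vector $e_o$. Expanding each factor $x_{ij}+E$ of $\Phi$, we obtain
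$$\bar\Phi(\omega_\nu)=\sum_\Gamma\ \pi[H(\nu,\Gamma)]\prod_{(i,j)\in\Gamma}x_{ij}.$$
Now \eqref{eq:reduce} and Proposition \ref{prop:key} give the formula of the theorem for $\gamma=1$.

To restore $\gamma$, expand all series in the variables $y_1,x_1,\dots,x_{n-1}$, which have degree one. For $i<j$, the series $x_{ij}=x_i\oplus\dots\oplus x_{j-1}$ has coefficients in $\mathbb{N}[\beta,\gamma]$ and a nonzero linear part. So each reduction $\uW$ of $H(\nu,\Gamma)$ of type $(\la,\mu)$ contributes $\beta^{b(\uW)}$ times a monomial of degree $|\Gamma|$ to the value of $c_{\la\mu}^\nu$ at $\gamma=1$, and this contribution cannot cancel. Since $c_{\la\mu}^\nu$ is homogeneous of degree $|\la|+|\mu|-|\nu|$, there is an integer $g\geq0$ with
$$|\Gamma|-b(\uW)-2g=|\la|+|\mu|-|\nu|.$$
This integer is $g(\uW)$. The two sides of the formula are now homogeneous of the same degree and agree at $\gamma=1$, so they are equal. \qed

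\section{Positivity in algebraic cobordism}

In this section we work non-equivariantly. For each Grassmannian and each $\la$, fix any of the resolutions $Y_\la$ of Subsection \ref{subsec:small}. Let $c_{\la\mu}^\nu\in\L$ be the resulting structure constants of $\Omega^*(\Gr(k,n))$.

\begin{theorem}\label{thm:converse}
Let $\varphi$ be a ring morphism from $\L$ to an ordered field $A$, with formal group law $F$. The following are equivalent.

1. We have $\varphi(c_{\la\mu}^\nu)\geq0$ for all Grassmannians and all $\la,\mu,\nu$.

2. We have $\varphi(c_{(3),(3)}^\nu)\geq0$ in $\Gr(2,n)$ for all $n\geq5$ and all $\nu$.

3. The law $F$ is given by \eqref{eq:fgl} for some $\beta,\gamma\geq0$ in $A$.
\end{theorem}

We first compute some of these constants for the universal law. Consider the invertible series
$$\Theta(x,t)=\frac{x}{x\ominus tx}\in\L[[x,t]].$$

\begin{lemma}\label{lem:square}
Let $0\leq r\leq2$ and $6\leq p+r\leq n-4$. In $\Omega^*(\Gr(2,n))$, the constant $c_{(3),(3)}^{(p,r)}$ is the coefficient of $x^{p+r-6}t^r$ in $\Theta$.
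\end{lemma}

\begin{proof}
The word of a partition $(p,r)$ is $\dd^{n-2-p}\uu\dd^{p-r}\uu\dd^r$. If $p-r\geq2$, there is only one admissible interval at each step, and
$$Y_{(p,r)}=\{L\subset V\subset\kk^{n-r}\mid\dim L=1,\ \dim V=2,\ L\subset\kk^{n-1-p}\}.$$
In the projective bundle of lines $L\subset V$, this is cut out transversally by a section of $\Hom(V,\kk^n/\kk^{n-r})$ and then by a section of $\Hom(L,\kk^{n-r}/\kk^{n-1-p})$. Let $x,y$ be the Chern roots of the dual tautological bundle. Quillen's push-forward formula for $\p^1$-bundles (see \cite[Section 2]{HK}) gives
\begin{equation}\label{eq:two}
\sigma_{(p,r)}=(xy)^r\Big(\frac{x^{p-r+1}}{x\ominus y}+\frac{y^{p-r+1}}{y\ominus x}\Big)\qquad(p-r\geq2).
\end{equation}
Write $\kk^n=\kk^{n-3}\times\kk^3$, and pull back along the map $\p^{n-4}\times\p^2\to\Gr(2,n)$ which sends two lines to their span. Then substitute $y=tx$. This gives a ring morphism
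$$\Omega^*(\Gr(2,n))\to\L[x,y]/(x^{n-3},y^3)\to\L[x,t]/(x^{n-3},t^3).$$
If $r\geq3$, the class $\sigma_{(p,r)}$ maps to zero, since the image of $\p^{n-4}\times\p^2$ does not meet $X_{(p,r)}$. If $p-r\geq2$, it maps to $x^{p+r}t^r\Theta$, since the second term of \eqref{eq:two} becomes divisible by $t^{p+1}$.

For degree reasons, only partitions with $p+r\geq6$ occur in $\sigma_{(3)}^2$. Those with $r\leq2$ satisfy $p-r\geq2$. After dividing by the unit $\Theta$, we obtain
$$x^6\,\Theta\equiv\sum_{p,\ r\leq2}c_{(3),(3)}^{(p,r)}\,x^{p+r}t^r\mod(x^{n-3},t^3),$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
If 3 holds, then $\varphi$ factors through $\Z[\beta,\gamma]$, and Theorem \ref{thm:rule} gives 1. Clearly 1 implies 2.

Assume 2, and set $\eta(x)=\partial_zF(x,z)|_{z=0}=\sum_{j\geq0}a_jx^j$, where $a_0=1$. Associativity gives $\eta(z)\,\partial_zF(x,z)=\eta(F(x,z))$. Hence
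$$F(x,z)\equiv x+z\eta+\tfrac12z^2\eta\,(\eta'-a_1)\mod z^3,$$
with $\eta=\eta(x)$. The formal inverse of $y$ is $-y+a_1y^2$ modulo $y^3$. So
$$x\ominus y\equiv x-y\eta+\tfrac12y^2\eta\,(\eta'+a_1)\mod y^3,$$
and therefore
$$\varphi(\Theta)\equiv1+t\,\eta+t^2\,\eta\cdot\Big(1-\tfrac12\sum_{i\geq3}(i-2)a_ix^i\Big)\mod t^3.$$
By Lemma \ref{lem:square} for large $n$, all coefficients of the right side are nonnegative. The term in $t$ gives $a_j\geq0$ for all $j$. For $j\geq3$, the coefficient of $t^2x^{2j}$ then gives
$$0\leq a_{2j}-\tfrac12\sum_{i=3}^{2j}(i-2)a_ia_{2j-i}\leq-(j-2)\big(a_{2j}+\tfrac12a_j^2\big),$$
where we kept only the terms $i=j$ and $i=2j$. Thus $a_j=0$ for $j\geq3$, and $\eta=1+\beta x+\gamma x^2$ with $\beta,\gamma\geq0$. In characteristic zero $\eta$ determines $F$, because $1/\eta$ is the derivative of its logarithm. The law \eqref{eq:fgl} has the same series $\eta$, so 3 holds.
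\end{proof}

\begin{corollary}
There is no system of homogeneous polynomial generators of $\L\otimes\mathbb{R}$ in which all the $c_{\la\mu}^\nu$ have nonnegative coefficients.
\end{corollary}

\begin{proof}
Otherwise, send the generator of degree $-3$ to $1$ and the other generators to $0$. The resulting law is not additive. By Theorem \ref{thm:converse} it is hyperbolic, and $\beta=\gamma=0$ for degree reasons. This is a contradiction.
\end{proof}

\section{Some examples}

\subsection{The square of the divisor class in $\Gr(2,4)$}

Let $\la=\mu=(1)$, which is the word $\dd\uu\dd\uu$. We count the reductions whose last web gives the faces $F_0,\dots,F_{12}$ the depths
$$0,1,2,2,3,3,4,3,3,2,2,1,0.$$
We take $\nu=(2,1)$ and $\Gamma=\emptyset$, see Figure \ref{fig}. Resolving a square fuses two of its opposite neighbours.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\foreach \x/\y in {2/0,4/0,6/0,8/0,3/1.5,5/1.5,7/1.5,4/3,6/3,5/4.5}
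 {\draw (\x,\y)--++(-1,0.6); \draw (\x,\y)--++(1,0.6);}
\foreach \x/\y in {3/1.5,5/1.5,7/1.5,4/3,6/3,5/4.5}
 {\draw (\x,\y)--++(0,-0.9);}
\draw (2,0)--(3,-0.9)--(4,0); \draw (6,0)--(7,-0.9)--(8,0);
\draw (3,-0.9)--(3,-1.6)--(2,-2.2); \draw (7,-0.9)--(7,-1.6)--(8,-2.2);
\draw (3,-1.6)--(5,-2.6)--(7,-1.6); \draw (5,-2.6)--(5,-3.3);
\draw (4,-3.9)--(5,-3.3)--(6,-3.9);
\node at (3,-0.1) {$a$}; \node at (7,-0.1) {$a'$}; \node at (5,-0.9) {$c$};
\node at (4,1.05) {$p$}; \node at (6,1.05) {$p'$}; \node at (5,2.55) {$q$};
\foreach \x/\y/\j in {5/-4.1/0,3.4/-2.8/1,1.7/-0.9/2,1.9/1.05/3,2.9/2.55/4,3.9/4.05/5,5/5.3/6,6.1/4.05/7,7.1/2.55/8,8.1/1.05/9,8.4/-0.9/10,6.6/-2.8/11}
 {\node at (\x,\y) {\scriptsize $F_{\j}$};}
\end{tikzpicture}
\caption{The web $H((2,1),\emptyset)$ for $\Gr(2,4)$, before its ends are extended to the boundary line.}\label{fig}
\end{figure}

Start with the square $a$. If we fuse $F_2$ with $p$, then from this point on the only neighbours of $F_3$ are $F_2$ and $F_4$. This is incompatible with the depths $2,2,3$. So we must fuse $F_3$ with $c$. In the same way, the square $a'$ must fuse $F_9$ with $c$. Now $p$ is a square with neighbours $c,F_4,q,p'$.
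\begin{itemize}
\item Fusing $c$ with $q$ turns $p'$ into a bigon. Removing it completes a reduction of type $((1),(1))$.
\item Fusing $F_4$ with $p'$ turns $q$ into a square. Its resolutions complete reductions of types $((1,1),(1))$ and $((1),(2))$.
\end{itemize}
So the coefficient of $\sigma_{(2,1)}$ is $\beta$. For $\nu=(2,2)$ one finds two reductions of type $((1),(1))$, both without bigons and hence of weight $\gamma$. The full non-equivariant product is
$$\sigma_{(1)}^2=\sigma_{(2)}+\sigma_{(1,1)}+\beta\,\sigma_{(2,1)}+2\gamma\,\sigma_{(2,2)}.$$
This agrees with the product computed in the last remark of \cite{HP}. Indeed, the Bott--Samelson classes of the two planes are $\sigma_{(2)}+\gamma\sigma_{(2,2)}$ and $\sigma_{(1,1)}+\gamma\sigma_{(2,2)}$, and that of the divisor differs from $\sigma_{(1)}$ by a multiple of the point class.

\subsection{Bott--Samelson classes}\label{subsec:BS}

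A Bott--Samelson class is obtained from the class of the point by a product of operators $C_i=D_i-\beta$. So \eqref{eq:transpose} expresses it in the basis $(\sigma_\la)$ by a unitriangular matrix, and Theorem \ref{thm:rule} also determines all products of Bott--Samelson classes in hyperbolic cohomology.

Signs cannot be avoided in that basis. Let $h$ be the hyperplane class of $\p^3$. The Bott--Samelson classes of dimensions $0,1,2,3$ are
$$\zeta_0=h^3,\qquad\zeta_1=h^2,\qquad\zeta_2=h+\gamma h^3,\qquad\zeta_3=1+\gamma h^2-\beta\gamma h^3,$$
and $\zeta_3^2=\zeta_3+\gamma\zeta_1-\beta\gamma\zeta_0$. Together with the previous example, this shows that $\beta$, $\gamma$ and $-\beta\gamma$ all occur as structure constants of Bott--Samelson bases. They can all be nonnegative only if $\beta\gamma=0$.

\begin{thebibliography}{HMSZ}

\bibitem[Bu]{Bu} A. S. Buch, \emph{A Littlewood--Richardson rule for the $K$-theory of Grassmannians}, Acta Math. 189 (2002).

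\bibitem[CPZ]{CPZ} B. Calm\`es, V. Petrov, K. Zainoulline, \emph{Invariants, torsion indices and oriented cohomology of complete flags}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem[CZZ]{CZZ} B. Calm\`es, K. Zainoulline, C. Zhong, \emph{Equivariant oriented cohomology of flag varieties}, Doc. Math., Extra Vol. Merkurjev (2015).

\bibitem[FK]{FK} I. Frenkel, M. Khovanov, \emph{Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$}, Duke Math. J. 87 (1997).

\bibitem[Ga]{Ga} R. Gandhi, \emph{Motivic Segre classes of Schubert cells and the connective formal group law}, arXiv:2605.26556.

\bibitem[GZ]{GZ} R. Goldin, C. Zhong, \emph{Structure constants in equivariant oriented cohomology of flag varieties}, arXiv:2009.03466.

\bibitem[HMSZ]{HMSZ} A. Hoffnung, J. Malag\'on-L\'opez, A. Savage, K. Zainoulline, \emph{Formal Hecke algebras and algebraic oriented cohomology theories}, Selecta Math. 20 (2014).

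\bibitem[HK]{HK} J. Hornbostel, V. Kiritchenko, \emph{Schubert calculus for algebraic cobordism}, J. Reine Angew. Math. 656 (2011).

\bibitem[HP]{HP} J. Hornbostel, N. Perrin, \emph{Smooth Schubert varieties and generalized Schubert polynomials in algebraic cobordism of Grassmannians}, Pacific J. Math. 294 (2018), 401--422; arXiv:1702.03113.

\bibitem[KK]{KK} M. Khovanov, G. Kuperberg, \emph{Web bases for $\mathrm{sl}(3)$ are not dual canonical}, Pacific J. Math. 188 (1999); arXiv:q-alg/9712046.

\bibitem[KL]{KL} A. Kirillov Jr., A. Lascoux, \emph{Factorization of Kazhdan--Lusztig elements for Grassmanians}, Adv. Stud. Pure Math. 28 (2000).

\bibitem[KiKr]{KiKr} V. Kiritchenko, A. Krishna, \emph{Equivariant cobordism of flag varieties and of symmetric varieties}, Transform. Groups 18 (2013).

\bibitem[KT]{KT} A. Knutson, T. Tao, \emph{Puzzles and (equivariant) cohomology of Grassmannians}, Duke Math. J. 119 (2003).

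\bibitem[KZJ]{KZJ} A. Knutson, P. Zinn-Justin, \emph{Schubert puzzles and integrability II: multiplying motivic Segre classes}, arXiv:2102.00563.

\bibitem[Ku]{Ku} G. Kuperberg, \emph{Spiders for rank 2 Lie algebras}, Comm. Math. Phys. 180 (1996).

\bibitem[LSZZ]{LSZZ} C. Lenart, C. Su, K. Zainoulline, C. Zhong, \emph{Geometric properties of the Kazhdan--Lusztig Schubert basis}, Algebra Number Theory 17 (2023).

\bibitem[LZ]{LZ} C. Lenart, K. Zainoulline, \emph{A Schubert basis in equivariant elliptic cohomology}, New York J. Math. 23 (2017).

\bibitem[LZZ]{LZZ} C. Lenart, K. Zainoulline, C. Zhong, \emph{Parabolic Kazhdan--Lusztig basis, Schubert classes, and equivariant oriented cohomology}, J. Inst. Math. Jussieu 19 (2020).

\bibitem[LZeZ]{LZeZ} C. Lenart, K. Zehr, C. Zhong, \emph{Billey-type formula for KL-Schubert classes in hyperbolic cohomology}, arXiv:2604.09416.

\bibitem[LM]{LM} M. Levine, F. Morel, \emph{Algebraic cobordism}, Springer, 2007.

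\bibitem[PY]{PY} O. Pechenik, A. Yong, \emph{Equivariant $K$-theory of Grassmannians}, Forum Math. Pi 5 (2017).

\bibitem[Pe]{Pe} N. Perrin, \emph{Small resolutions of minuscule Schubert varieties}, Compos. Math. 143 (2007).

\bibitem[SV]{SV} P. Sankaran, P. Vanchinathan, \emph{Small resolutions of Schubert varieties in symplectic and orthogonal Grassmannians}, Publ. RIMS 30 (1994).

\bibitem[Ty]{Ty} J. Tymoczko, \emph{A simple bijection between standard $3\times n$ tableaux and irreducible webs for $\mathfrak{sl}_3$}, J. Algebraic Combin. 35 (2012).

\bibitem[WZJ]{WZJ} M. Wheeler, P. Zinn-Justin, \emph{Littlewood--Richardson coefficients for Grothendieck polynomials from integrability}, J. Reine Angew. Math. 757 (2019).

\bibitem[Ze]{Ze} A. Zelevinsky, \emph{Small resolutions of singularities of Schubert varieties}, Funct. Anal. Appl. 17 (1983).

\bibitem[ZJ]{ZJ} P. Zinn-Justin, \emph{Littlewood--Richardson coefficients and integrable tilings}, Electron. J. Combin. 16 (2009).

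\end{thebibliography}

\end{document}
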